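\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Viehweg's hyperbolicity conjecture]{Viehweg's hyperbolicity conjecture via bounded Dolbeault forms}
\author{Claude}
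\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Popa and Schnell that the base of a smooth
family with maximal variation is of log general type, provided that the geometric
generic fiber is of general type or has a good minimal model. Like them, we construct
Viehweg-Zuo sheaves and combine this with theorems of Koll\'ar, Kawamata and
Campana-P\u{a}un. The construction rests on Griffiths' curvature formula and an
elementary bound for Hodge norms. It uses neither Hodge modules nor any result about
degenerations of Hodge structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Families with maximal variation}

This paper gives a simpler proof of the following theorem of Popa and Schnell
\cite[Theorem~A]{PS}. We work over $\CC$, and base spaces have positive dimension.

\begin{introtheorem}\label{thm:A}
Let $X$ and $Y$ be smooth projective varieties, and $f \colon Y \to X$ an algebraic
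fiber space that is smooth outside an effective divisor $D \subseteq X$. Suppose that
$\Var(f) = \dim X$. Then $\omega_X(D)$ is big in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item The general fiber of $f$ is of general type.
\item The geometric generic fiber of $f$ has a good minimal model.
\end{enumerate}
\end{introtheorem}

The substance of their proof is the existence of a Viehweg-Zuo sheaf, that is, of a big
subsheaf in a tensor power of the logarithmic cotangent bundle \cite[Theorem~B]{PS}.
We prove it in the following slightly more precise form.

\begin{introtheorem}\label{thm:B}
Let $X$ and $Y$ be smooth projective varieties, and $f \colon Y \to X$ an algebraic
fiber space that is smooth outside a simple normal crossing divisor $D \subseteq X$.
Suppose that, whenever $\tilde X \to X$ is a generically finite surjection from a smooth
projective variety and $\tilde f \colon \tilde Y \to \tilde X$ is a resolution of the main
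component of $Y \times_X \tilde X$, the line bundle
$\det \tilde f_* \omega_{\tilde Y/\tilde X}^{\otimes m}$ is big for some $m \geq 1$. Then
there are an ample line bundle $H$ on $X$, an integer $\ell \geq 1$, and an inclusion
\[
	H \into \Sym^{\ell} \Omega_X^1(\log D) \subseteq
	\bigl( \Omega_X^1(\log D) \bigr)^{\otimes \ell}.
\]
\end{introtheorem}

Here $\Var(f)$ is the least transcendence degree over $\CC$ of an algebraically closed
subfield of $\overline{\CC(X)}$ over which the geometric generic fiber has a birational
model \cite{Viehweg}. To pass from Theorem~\ref{thm:B} to Theorem~\ref{thm:A} we quote
the same two results as \cite{PS}. By Koll\'ar and Kawamata, maximal variation gives the
hypothesis of Theorem~\ref{thm:B}; by Campana and P\u{a}un, its conclusion makes
$\omega_X(D)$ big. Both results are stated in \S\ref{sec:proofs}.

\subsection{Previous results}

For canonically polarized fibers, Viehweg-Zuo sheaves were constructed in \cite{VZ2},
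following the treatment of one-dimensional bases in \cite{VZ1}. Theorem~\ref{thm:A} for
such fibers is Viehweg's original conjecture. It was proved by Campana and P\u{a}un
\cite{CP}, after work of Kebekus-Kov\'acs \cite{KK}, Patakfalvi \cite{Patakfalvi} and
others. Popa and Schnell reached the general case by means of Saito's Hodge modules.

Taji \cite{Taji} later showed that Hodge modules can be avoided, and his is the simplest
earlier proof that we know. It uses semistable reduction in codimension one, Deligne's
canonical extension, Steenbrink's description of that extension by logarithmic forms,
and the negativity of the extended Kodaira-Spencer kernels \cite{Zuo}, which depends on
the asymptotic theory of Schmid and Cattani-Kaplan-Schmid. Recent developments of the
method, such as \cite{OpenAI, Pfammatter}, also work with canonical extensions.

The work closest to ours in spirit is that of Berndtsson, P\u{a}un and Wang \cite{BPW}.
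They prove curvature formulas for twisted higher direct images, and extend the resulting
metrics across singular fibers by direct estimates. This gives Viehweg-Zuo sheaves for
canonically polarized and Calabi-Yau families, and they ask whether their explicit
approach could give another proof of the theorem of Popa and Schnell.

\subsection{Outline of the proof}

Fix an ample line bundle $L$ on $X$.

\begin{enumerate}
\item After replacing $Y$ by a resolution of a fiber power, some power of
$\omega_{Y/X} \otimes f^* L(D)^{-1}$ has a nonzero section, away from a subset of
codimension two in $X$.
\item On a generically finite covering $Z \to Y$, a root of this section gives a map
$\eta$ from $L$ to the top Hodge bundle of $Z \to X$. We consider the Hodge bundles and
their Higgs field $\theta$ only over an open set where $Z \to X$ is smooth.
\item If $v$ is a local section of $\shT_X(-\log D)$, the classes $\theta_v^k \eta$ are
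represented by the restrictions to the fibers of one differential form, which is
$C^{\infty}$ \emph{across the singular fibers}. Their Hodge norms are therefore bounded.
\item For the last nonzero iterate, $\log \lVert \theta_v^k \eta \rVert$ is
plurisubharmonic. By (3) it extends, and shows that $\shO(k) \otimes L^{-1}$ is
pseudo-effective on the projectivized logarithmic tangent bundle. This implies
Theorem~\ref{thm:B}.
\end{enumerate}

\subsection{What is new}

The new step is (3). An upper bound is all that one needs to extend a plurisubharmonic
function, so the Hodge bundles themselves never have to be extended. This removes from the
proof of Theorem~\ref{thm:B} the canonical extension, the theorems of Steenbrink and
Schmid, and the weak positivity of Kodaira-Spencer kernels, as well as Hodge modules.
Nothing is required of the discriminant, the singular fibers or the monodromy of
$Z \to X$. We also carry out (1) without semistable reduction.

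The other ideas have known sources. Step (1) is Viehweg's fiber product trick
\cite{Viehweg}, used with the same aim in \cite{PS}; we prove the logarithmic version that
we need, for which compare Park \cite[Corollary~1.4]{Park}. Taking a root, comparing the
Kodaira-Spencer classes of $Y$ and $Z$, and passing to the last nonzero iterate are the
strategy of Viehweg and Zuo \cite{VZ1, VZ2}. The use of direct estimates in place of
asymptotic Hodge theory follows \cite{BPW}; we keep the covering, which they avoid, and
for this reason need no curvature assumption on $\omega_{Y/X}$. The norms in (3) occur in
the Finsler metrics of Deng \cite{Deng}, where they are controlled by the asymptotic
theory. For singular metrics on the tautological bundle as a source of symmetric
differentials, see Cadorel \cite{Cadorel}. The abstract statement about Hodge modules in
\cite[Theorem~C]{PS} is neither used nor reproved here.

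\section{Construction of bounded sections of Hodge bundles}

Until \S\ref{sec:proofs} we fix a smooth projective variety $X$ of dimension $n$ and a
reduced simple normal crossing divisor $D$, possibly zero, and we put $U = X \setminus D$.
A Zariski-open subset is \emph{big} if its complement has codimension at least two.

\subsection{Logarithmic cotangent bundles}

We call an algebraic fiber space $f \colon Y \to X$ \emph{prepared} if $Y$ is smooth and
projective, $f$ is smooth over $U$, and $\Delta = (f^*D)_{\mathrm{red}}$ has simple normal
crossings. The last condition can always be achieved by blowing up $Y$ over $D$. We write
$d = \dim Y - n$. The following lemma is standard.

\begin{lemma}\label{lem:log}
If $f$ is prepared, there is a big open subset $X_0 \subseteq X$ over which
\[
	0 \to f^* \Omega_X^1(\log D) \to \Omega_Y^1(\log \Delta) \to \Omega_f^1 \to 0
\]
is an exact sequence of vector bundles, where $\Omega_f^1$ denotes the cokernel. Moreover,
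each component of $\Delta$ that meets $f^{-1}(X_0)$ dominates a component of $D$.
\end{lemma}

\begin{proof}
Consider the strata of $\Delta$, that is, the components of the intersections of its
components. Remove from $X$ the singular locus of $D$, the images of the strata that
dominate no component of $D$, and the critical values of the maps from the other strata to
the components of $D$. By generic smoothness, what remains is a big open subset $X_0$.

Over $U$ there is nothing to prove. Near a point of $\Delta$ over $X_0$, let
$y_1 \dotsm y_l = 0$ be an equation of $\Delta$, and let $x_1, \dotsc, x_n$ be coordinates
on $X$ with $D = \{x_1 = 0\}$. The stratum $y_1 = \dotsb = y_l = 0$ is submersive over $D$,
so $y_1, \dotsc, y_l, x_2, \dotsc, x_n$ are part of a coordinate system on $Y$. After
absorbing a unit, $x_1 = y_1^{b_1} \dotsm y_l^{b_l}$ with all $b_i \geq 1$. Hence
$dx_1/x_1 = \sum b_i \, dy_i/y_i$ and $dx_2, \dotsc, dx_n$ are part of a frame of
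$\Omega_Y^1(\log \Delta)$.
\end{proof}

Dually, $\shT_Y(-\log \Delta) \to f^* \shT_X(-\log D)$ is surjective over $X_0$, and so it
has a $C^{\infty}$ splitting. Thus every section $v$ of $\shT_X(-\log D)$ on an open set
$W \subseteq X_0$ has a \emph{smooth lift}: a $C^{\infty}$ vector field $\tilde v$ of type
$(1,0)$ on all of $f^{-1}(W)$, with $df(\tilde v) = f^* v$.

\subsection{Background on Hodge bundles}

Let $h \colon Z \to X$ be a surjective morphism from a smooth projective variety, and let
$X^{\circ} \subseteq X$ be a nonempty Zariski-open set over which $h$ is smooth of relative
dimension $d$. The fibers $Z_x$ may be disconnected. On $X^{\circ}$ we have the holomorphic
vector bundle
\[
	E = \bigoplus_{q=0}^d E^q, \qquad E^q = R^q h_* \Omega_{Z/X}^{d-q}, \qquad
	E_x^q = H^q \bigl( Z_x, \Omega_{Z_x}^{d-q} \bigr).
\]
Fix a K\"ahler form $\kappa$ in an ample class on $Z$. The \emph{Hodge norm} of a class in
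$E_x$ is the $L^2$-norm of its harmonic representative. A harmonic form has the least norm
in its Dolbeault class, and so
\begin{equation}\label{eq:harmonic}
	\bigl\lVert [\beta] \bigr\rVert^2 \leq
	\int_{Z_x} \lvert \beta \rvert^2 \, \frac{\kappa^d}{d!}
\end{equation}
for every $\dbar$-closed form $\beta$ of type $(d-q,q)$ on $Z_x$.

The Kodaira-Spencer class $\rho_Z(v) \in H^1(Z_x, \shT_{Z_x})$ of a vector $v \in T_x X$ is
its image under the connecting map of
\begin{equation}\label{eq:KS}
	0 \to \shT_{Z_x} \to \shT_Z \vert_{Z_x} \to T_x X \otimes \shO_{Z_x} \to 0.
\end{equation}
It is represented by $\dbar$ of any $C^{\infty}$ lift of $v$ along $Z_x$. Cup product with
this class, followed by contraction, defines
\[
	\theta_v \colon E_x^q \to E_x^{q+1}, \qquad \theta_v u = \rho_Z(v) \ctr u.
\]
The only result about variations of Hodge structure that we need is the following; see
\cite[Theorem~5.2]{Griffiths} and \cite[Chapter~10]{Voisin}.

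\begin{theorem}[Griffiths]\label{thm:Griffiths}
The operators $\theta_v$ commute with each other, and define a holomorphic bundle map
$\shT_{X^{\circ}} \otimes E \to E$. The curvature $\Theta$ of the Hodge metric on $E$
satisfies
\[
	\langle \Theta(v, \bar v) u, u \rangle
	= \lVert \theta_v u \rVert^2 - \lVert \theta_v^* u \rVert^2.
\]
\end{theorem}

The formula is often stated for primitive cohomology. The version above follows because the
Lefschetz decomposition is flat and orthogonal, and on each summand our metric is a
constant multiple of the one given by the polarization.

\subsection{The main estimate}

Let $f \colon Y \to X$ be prepared, let $L$ be a line bundle on $X$, and set
\[
	B = \omega_{Y/X} \otimes f^* L(D)^{-1}
	= \omega_Y \otimes f^* \bigl( \det \shT_X(-\log D) \otimes L^{-1} \bigr).
\]
We make the following assumption:
\begin{equation}\label{eq:section}
	H^0 \bigl( f^{-1}(X_0), B^{\otimes m} \bigr) \neq 0 \quad
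	\text{for some $m \geq 1$ and some big open set $X_0 \subseteq X$.}
\end{equation}
We shrink $X_0$ so that Lemma~\ref{lem:log} also holds over it.

\begin{theorem}\label{thm:bounded}
Assume \eqref{eq:section}. Then there are a smooth projective variety $Z$, a morphism
$h \colon Z \to X$ that is smooth of relative dimension $d$ over a nonempty Zariski-open set
$X^{\circ} \subseteq X_0 \cap U$, and a nonzero morphism
$\eta \colon L \vert_{X^{\circ}} \to E^0$, with the following property. For
$0 \leq k \leq d$, the function
\[
	(v, e) \longmapsto \bigl\lVert \theta_v^k \, \eta(e) \bigr\rVert,
\]
defined on the part of the total space of $\shT_X(-\log D) \oplus L$ that lies over
$X^{\circ}$, is bounded near every point that lies over $X_0$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Constructing the covering}

Let $s \neq 0$ be a section as in \eqref{eq:section}. Write $s = g \, s_0^{\otimes m}$, with
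$s_0$ a rational section of $B$ and $g \in \CC(Y)$. Let $\varphi \colon Z \to Y$ be any
projective resolution of the normalization of $Y$ in the field $\CC(Y)(g^{1/m})$, and put
$h = f \circ \varphi$. The rational section $\sigma = g^{1/m} \varphi^* s_0$ of
$\varphi^* B$ is regular on $h^{-1}(X_0)$, because $\sigma^{\otimes m} = \varphi^* s$.

Choose a nonempty Zariski-open set $X^{\circ} \subseteq X_0 \cap U$ over which $h$ is smooth.
Over $X^{\circ}$ we have $B \otimes f^* L = \Omega_{Y/X}^d$, and hence morphisms
\[
	h^* L \xrightarrow{\ \sigma\ } \varphi^* \Omega_{Y/X}^d
	\xrightarrow{\ j\ } \Omega_{Z/X}^d.
\]
Here and below, $j$ denotes the map on forms induced by $d\varphi$, whether the forms are
absolute, relative, or on a fiber. Both morphisms are isomorphisms at the generic point of
$Z$. By adjunction, their composition gives a nonzero morphism
$\eta \colon L \vert_{X^{\circ}} \to E^0$.

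\subsection{Comparing Kodaira-Spencer classes}

Fix $x \in X^{\circ}$ and $v \in T_x X$. The Kodaira-Spencer class $\rho_Y(v)$ of the
original family pulls back to a class
$\varphi^* \rho_Y(v) \in H^1(Z_x, \varphi^* \shT_{Y_x})$, which acts by contraction on the
groups $H^q(Z_x, \varphi^* \Omega_{Y_x}^p)$. The next lemma is the comparison of Viehweg and
Zuo, restricted to a single smooth fiber.

\begin{lemma}\label{lem:compare}
For $e \in L_x$ and $0 \leq k \leq d$, we have
\[
	\theta_v^k \, \eta(e) =
	j \Bigl( \bigl( \varphi^* \rho_Y(v) \ctr {} \bigr)^k \sigma(e) \Bigr).
\]
\end{lemma}

\begin{proof}
The differential $d\varphi$ maps the sequence \eqref{eq:KS} to the pullback of the
corresponding sequence on $Y_x$, and induces the identity on $T_x X \otimes \shO_{Z_x}$.
Therefore $d\varphi \bigl( \rho_Z(v) \bigr) = \varphi^* \rho_Y(v)$. For local sections $w$ of
$\shT_{Z_x}$ and $u$ of $\varphi^* \Omega_{Y_x}^p$, the definition of $j$ gives
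$w \ctr j(u) = j \bigl( d\varphi(w) \ctr u \bigr)$. Passing to cohomology, we get
\[
	\rho_Z(v) \ctr j(u) = j \bigl( \varphi^* \rho_Y(v) \ctr u \bigr)
	\quad \text{for all } u \in H^q \bigl( Z_x, \varphi^* \Omega_{Y_x}^p \bigr).
\]
Now apply this $k$ times, starting from $u = \sigma(e)$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:bounded}}

Let $W \subseteq X_0$ be a small ball, with holomorphic frames $v_1, \dotsc, v_n$ of
$\shT_X(-\log D)$ and $e$ of $L$. Choose smooth lifts $\tilde v_1, \dotsc, \tilde v_n$ on
$f^{-1}(W)$. We use them to represent both ingredients of Lemma~\ref{lem:compare} by objects
that are $C^{\infty}$ over all of $W$.

First, write $\sigma(e) = \gamma \otimes (v_1 \wedge \dotsb \wedge v_n)$, where $\gamma$ is a
holomorphic section of $\varphi^* \omega_Y$ on $h^{-1}(W)$. Then
\[
	\alpha = (\tilde v_1 \wedge \dotsb \wedge \tilde v_n) \ctr \gamma
\]
is a $C^{\infty}$ section of $\varphi^* \Omega_Y^d$ on $h^{-1}(W)$. For
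$x \in W \cap X^{\circ}$, its image in $\varphi^* \Omega_{Y_x}^d$ is $\sigma(e)$. Indeed, the
identification $\omega_Y \otimes f^* \det \shT_X = \Omega_{Y/X}^d$ over $U$ is given by
contracting with arbitrary lifts and restricting to the fibers.

Second, for $c \in \CC^n$ put
\[
	v_c = \sum_{i=1}^n c_i v_i \qquad \text{and} \qquad
	\mu_c = \sum_{i=1}^n c_i \, \dbar \tilde v_i.
\]
Then $\mu_c$ is a $C^{\infty}$ form of type $(0,1)$ on $f^{-1}(W)$, with values in $\shT_Y$.
Since $df$ and $v_c$ are holomorphic, $df(\mu_c) = \dbar (f^* v_c) = 0$. Thus for
$x \in W \cap X^{\circ}$, the restriction of $\mu_c$ to $Y_x$ takes values in $\shT_{Y_x}$,
and it represents $\rho_Y(v_c)$.

Pulling back $\mu_c$ gives a $(0,1)$-form $\varphi^* \mu_c$ with values in
$\varphi^* \shT_Y$, so we can define
\[
	\beta_c = j \bigl( (\varphi^* \mu_c \ctr {})^k \alpha \bigr).
\]
This is a $C^{\infty}$ form of type $(d-k,k)$ on the whole manifold $h^{-1}(W)$, and it is a
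homogeneous polynomial of degree $k$ in $c$. If $K \subseteq W$ is compact, then so is
$h^{-1}(K)$. Hence there is a constant $C$ such that, for the metric $\kappa$,
\[
	\lvert \beta_c \rvert \leq C \lvert c \rvert^k \quad \text{on } h^{-1}(K).
\]

Now let $x \in K \cap X^{\circ}$. Contraction with vectors tangent to $Y_x$ commutes with
restriction of forms to $Y_x$, and $j$ commutes with restriction to the fibers. Consequently
\[
	\beta_c \vert_{Z_x} =
	j \Bigl( \bigl( \varphi^* (\mu_c \vert_{Y_x}) \ctr {} \bigr)^k \sigma(e) \Bigr).
\]
This form is $\dbar$-closed, because $\mu_c \vert_{Y_x}$ is $\dbar$-closed and $\sigma(e)$ is
holomorphic. By Lemma~\ref{lem:compare}, it represents $\theta_{v_c}^k \eta(e)$. Restriction
to a submanifold does not increase the pointwise norm of a form, so \eqref{eq:harmonic} gives
\[
	\bigl\lVert \theta_{v_c}^k \eta(e) \bigr\rVert_x^2
	\leq C^2 \lvert c \rvert^{2k} \int_{Z_x} \frac{\kappa^d}{d!}.
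\]
The integral does not depend on $x \in X^{\circ}$, since $\kappa$ is closed. This proves the
theorem. \qed

\begin{note}
The vector fields $v_i$ need not lift smoothly to $Z$, because $h$ usually has singular
fibers over $U$. This does no harm: all contractions are performed in
$\varphi^* \Omega_Y^{\bullet}$, and $j$ is applied only at the end.
\end{note}

\section{Positivity for logarithmic cotangent bundles}

\subsection{Background on plurisubharmonic functions}

We use three standard facts.

\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{it:psh}
Let $u$ be a holomorphic section of a Hermitian holomorphic vector bundle with curvature
$\Theta$. If $\langle \Theta(w, \bar w) u, u \rangle \leq 0$ for all tangent vectors $w$, then
$\log \lVert u \rVert$ is plurisubharmonic. This follows from the inequality
\[
	\bigl( \partial \dbar \log \lVert u \rVert^2 \bigr)(w, \bar w) \geq
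	- \frac{\langle \Theta(w, \bar w) u, u \rangle}{\lVert u \rVert^2},
\]
valid wherever $u \neq 0$.
\item\label{it:extend}
A plurisubharmonic function on the complement of a nowhere dense analytic subset $S$ of a
complex manifold has a unique plurisubharmonic extension, provided that it is locally
bounded above near $S$, or that $S$ has codimension at least two \cite{GR}.
\item\label{it:psef}
Suppose that a line bundle $M$ on a smooth projective variety has a singular metric such
that, for every local frame $\varepsilon$, the function $\log \lVert \varepsilon \rVert$ is
plurisubharmonic and not identically $-\infty$. Then $M^{-1}$ is pseudo-effective, and so its
tensor product with any ample line bundle is big \cite[\S4]{Demailly}.
\end{enumerate}

\subsection{Positivity for the tautological bundle}

Let $\pi \colon P \to X$ be the bundle of lines in $\shT_X(-\log D)$. Thus
$\shO_P(-1) \subseteq \pi^* \shT_X(-\log D)$, and
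$\pi_* \shO_P(\ell) = \Sym^{\ell} \Omega_X^1(\log D)$ for $\ell \geq 0$.

\begin{theorem}\label{thm:positivity}
Let $f$ be prepared, and assume \eqref{eq:section}. Then
$\shO_P(k) \otimes \pi^* L^{-1}$ is pseudo-effective for some $0 \leq k \leq d$. If $L$ is
ample, there are integers $N, \ell \geq 1$ and an inclusion
$L^{\otimes N} \into \Sym^{\ell} \Omega_X^1(\log D)$.
\end{theorem}

\begin{proof}
Take $\eta$ as in Theorem~\ref{thm:bounded}. Let $k$ be the largest integer such that
$\theta_{w_1} \dotsm \theta_{w_k} \eta(e) \neq 0$ for some $x \in X^{\circ}$, some
$e \in L_x$ and some $w_1, \dotsc, w_k \in T_x X$. We have $0 \leq k \leq d$, because
$\eta \neq 0$ and $\theta$ raises the degree. This expression is symmetric and multilinear in
the $w_i$, so it is also nonzero for some choice with all $w_i$ equal. Put
$M = \shO_P(-k) \otimes \pi^* L$. On the connected manifold
$P^{\circ} = \pi^{-1}(X^{\circ})$, we then have a nonzero holomorphic bundle map
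\[
	\Phi \colon M \to \pi^* E, \qquad
	v^{\otimes k} \otimes e \mapsto \theta_v^k \, \eta(e).
\]
By the choice of $k$, its image is annihilated by every $\theta_w$.

Let $\varepsilon$ be a frame of $M$ on a ball $V \subseteq P$. By
Theorem~\ref{thm:Griffiths} and \ref{it:psh}, the function
\[
	\psi_{\varepsilon} = \log \lVert \Phi(\varepsilon) \rVert
\]
is plurisubharmonic on $V \cap P^{\circ}$, and it is not identically $-\infty$. By
Theorem~\ref{thm:bounded}, it is bounded above near every point of $V \cap \pi^{-1}(X_0)$. The
first case of \ref{it:extend} extends it to $V \cap \pi^{-1}(X_0)$, and the second case then
extends it to $V$. By uniqueness, the extensions still satisfy
$\psi_{g \varepsilon} = \psi_{\varepsilon} + \log \lvert g \rvert$ for every invertible
holomorphic function $g$. They therefore define a singular metric on $M$, and $M^{-1}$ is
pseudo-effective by \ref{it:psef}.

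If $L$ is ample, choose $a \geq 1$ such that $\shO_P(1) \otimes \pi^* L^{\otimes a}$ is ample.
Then
\[
	M^{\otimes -(a+1)} \otimes \shO_P(1) \otimes \pi^* L^{\otimes a}
	= \shO_P \bigl( (a+1)k + 1 \bigr) \otimes \pi^* L^{-1}
\]
is big, so its $N$-th power has a nonzero section for some $N \geq 1$. Pushing forward to $X$
gives the inclusion, with $\ell = N \bigl( (a+1)k + 1 \bigr)$.
\end{proof}

\section{Families of varieties}

\subsection{Fiber products}

It remains to produce the section in \eqref{eq:section}. For a prepared fiber space $f$, we
work with the line bundle
\[
	\omega_f = \omega_Y(\Delta) \otimes f^* \omega_X(D)^{-1} \subseteq \omega_{Y/X}.
\]
The inclusion holds because $\Delta \leq f^* D$. Over the open set of Lemma~\ref{lem:log}, we
have $\omega_f = \det \Omega_f^1$.

\begin{proposition}\label{prop:section}
Let $f \colon Y \to X$ be prepared and satisfy the hypothesis of Theorem~\ref{thm:B}. For
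every line bundle $A$ on $X$, there is a prepared fiber space $f' \colon Y' \to X$ such that a
positive power of $\omega_{Y'/X} \otimes f'^* A^{-1}$ has a nonzero section over a big open
subset of $X$.
\end{proposition}

\begin{proof}
Let $X_0$ be as in Lemma~\ref{lem:log}. We shall shrink it twice, keeping it big.

\medskip\noindent
\textbf{Step 1.} We compare $\omega_f$ with the relative canonical bundle after a base change.
Let $a \geq 1$ be a common multiple of the multiplicities of $f^* D$. By Kawamata's covering
lemma \cite[Proposition~4.1.12]{Lazarsfeld}, there is a finite flat morphism
$\tau \colon \tilde X \to X$ from a smooth projective variety such that
$\tau^* D = a \tilde D$ with $\tilde D$ reduced. The product $Y \times_X \tilde X$ is integral,
since it is flat over $Y$ and the generic fiber of $f$ is geometrically integral. Let $\hat Y$
be its normalization, with projections $\nu \colon \hat Y \to Y$ and
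$\hat f \colon \hat Y \to \tilde X$, and let $\tilde Y \to \hat Y$ be a resolution. By
hypothesis, there is an $m \geq 1$ such that
\[
	\shF = \tilde f_* \omega_{\tilde Y/\tilde X}^{\otimes m}
\]
has big determinant; in particular $\shF \neq 0$. We claim that over $X_0$ there is an inclusion
\begin{equation}\label{eq:basechange}
	\shF \into \hat f_* \, \nu^* \omega_f^{\otimes m}.
\end{equation}

Since $\hat Y$ is normal, and $\tilde Y \to \hat Y$ is an isomorphism over a big open subset of
$\hat Y$, it suffices to identify $\omega_{\hat Y/\tilde X}$ with $\nu^* \omega_f$ in
codimension one over $X_0$. Over $U$, this is base change for the smooth morphism $f$. Any prime
divisor of $\hat Y$ over $D$ that meets the preimage of $X_0$ maps onto a component of
$\Delta$, hence onto a component of $D$, and hence onto a component of $\tilde D$. At the images
of its general point, we can therefore choose coordinates
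\[
	(x_1, \dotsc, x_n) \text{ on } X, \quad
	(u, x_2, \dotsc, x_n) \text{ on } \tilde X, \quad
	(y, x_2, \dotsc, x_n, z_1, \dotsc, z_d) \text{ on } Y,
\]
with $x_1 = u^a$ and $x_1 = y^b$, where $b$ divides $a$. The normalization of $y^b = u^a$ is the
disjoint union of the smooth branches $y = \zeta u^{a/b}$ with $\zeta^b = 1$, and each branch
has coordinates $(u, x_2, \dotsc, x_n, z_1, \dotsc, z_d)$. On such a branch,
$\omega_{\hat Y/\tilde X}$ and $\nu^* \omega_f$ are both generated by
$dz_1 \wedge \dotsb \wedge dz_d$. This proves the claim.

\medskip\noindent
\textbf{Step 2.} Shrink $X_0$ so that the torsion-free sheaf $\shF$ is locally free on
$\tau^{-1}(X_0)$. As $\det \shF$ is big, there is an inclusion
$\tau^* A^{\otimes m} \into (\det \shF)^{\otimes N}$ for some $N \geq 1$. Put
$r = N \cdot \operatorname{rk} \shF$. Antisymmetrization then gives, over $X_0$,
\begin{equation}\label{eq:det}
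	\tau^* A^{\otimes m} \into (\det \shF)^{\otimes N} \into \shF^{\otimes r}.
\end{equation}

\medskip\noindent
\textbf{Step 3.} Resolve the main component of the $r$-fold product
$Y \times_X \dotsb \times_X Y$, without changing it over $U$, so as to get a prepared fiber
space $f' \colon Y' \to X$. Let $p_1, \dotsc, p_r \colon Y' \to Y$ be the projections, and shrink
$X_0$ so that Lemma~\ref{lem:log} holds for $f'$ as well. Logarithmic forms pull back to
logarithmic forms. Over $X_0$ we thus have a map of vector bundles
$\bigoplus_i p_i^* \Omega_f^1 \to \Omega_{f'}^1$, which is an isomorphism over $X_0 \cap U$. Its
determinant is an inclusion
\begin{equation}\label{eq:product}
	p_1^* \omega_f \otimes \dotsb \otimes p_r^* \omega_f
	\into \omega_{f'} \subseteq \omega_{Y'/X}.
\end{equation}

Let $\hat Y'$ be the normalization of $Y' \times_X \tilde X$, with projections $\nu'$ and
$\hat f'$. The $p_i$ induce morphisms $\hat p_i \colon \hat Y' \to \hat Y$. By
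\eqref{eq:basechange} and \eqref{eq:product}, the rule
$s_1 \otimes \dotsb \otimes s_r \mapsto \hat p_1^* s_1 \dotsm \hat p_r^* s_r$ defines, over $X_0$,
a morphism
\[
	\shF^{\otimes r} \to \hat f'_* \, \nu'^* \omega_{Y'/X}^{\otimes m}.
\]
It is injective at the generic point by the K\"unneth formula, because the generic fiber of
$\hat f'$ is the $r$-th power of that of $\hat f$. Composing with \eqref{eq:det}, we obtain a
nonzero section of $\nu'^* \bigl( \omega_{Y'/X} \otimes f'^* A^{-1} \bigr)^{\otimes m}$ over
$X_0$. Its norm under the finite morphism $\nu'$ is a nonzero section of
$\bigl( \omega_{Y'/X} \otimes f'^* A^{-1} \bigr)^{\otimes m \deg \nu'}$ over $X_0$.
\end{proof}

\subsection{Proof of Theorems~\ref*{thm:A} and~\ref*{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Blowing up $Y$ over $D$ does not affect the hypothesis, so we may assume that $f$ is prepared.
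Choose an ample line bundle $L$ on $X$, and apply Proposition~\ref{prop:section} with $A = L(D)$.
The resulting fiber space $f'$ satisfies \eqref{eq:section}. Theorem~\ref{thm:positivity} now
gives the required inclusion, with $H = L^{\otimes N}$.
\end{proof}

Here are the two results that are quoted both in \cite{PS} and in this paper.

\begin{theorem}[{Koll\'ar \cite{Kollar}, Kawamata \cite[Theorem~1.1]{Kawamata}}]\label{thm:KK}
Let $f \colon Y \to X$ be an algebraic fiber space of smooth projective varieties with
$\Var(f) = \dim X$. If the general fiber is of general type, or if the geometric generic fiber has
a good minimal model, then $\det f_* \omega_{Y/X}^{\otimes m}$ is big for some $m \geq 1$.
\end{theorem}

\begin{theorem}[{Campana-P\u{a}un \cite[Theorem~7.11]{CP}; see also \cite{Schnell}}]\label{thm:CP}
Let $D$ be a reduced simple normal crossing divisor on a smooth projective variety $X$. If a
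positive tensor power of $\Omega_X^1(\log D)$ contains a big line bundle, then $\omega_X(D)$ is
big.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X' \to X$ be a log resolution of $(X, D)$ that is an isomorphism outside $D$, and let $D'$ be
the reduced preimage of $D$. For every $m \geq 1$ we have
\[
	H^0 \bigl( X', \omega_{X'}(D')^{\otimes m} \bigr) \subseteq
	H^0 \bigl( X, \omega_X(D)^{\otimes m} \bigr),
\]
so it suffices to show that $\omega_{X'}(D')$ is big. After resolving the main component of
$Y \times_X X'$, without changing it outside $D'$, we may therefore assume that $D$ is reduced and
has simple normal crossings.

A generically finite base change, followed by a resolution, preserves the birational class of the
geometric generic fiber. It thus preserves the variation, as well as conditions (i) and (ii). By
Theorem~\ref{thm:KK}, the hypothesis of Theorem~\ref{thm:B} holds. Hence a positive tensor power of
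$\Omega_X^1(\log D)$ contains an ample line bundle, and $\omega_X(D)$ is big by
Theorem~\ref{thm:CP}.
\end{proof}

\end{document}
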